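\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{ThmI}{Theorem}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Thm}[equation]{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}

\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\DMg}{\DM^{\mathrm{gm}}}
\newcommand{\DMr}{\DM^{\vee}}
\newcommand{\DMe}{\DM^{\vee}_{\textup{\'et}}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Rl}{\mathrm{Re}_\ell}
\newcommand{\Mot}{\mathrm{M}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\FF}{\mathbb{F}}
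\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\cV}{\mathscr{V}}

\begin{document}
\title{Simplicity and rigidity of mixed motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the triangulated category of rational motives over a field has no non-trivial thick tensor ideal if and only if homologically trivial higher Chow cycles on open subsets of affine space over the prime field are smash-nilpotent. The same condition is necessary and sufficient for Gallauer's classification of \'etale motives. Without assuming any conjecture, we prove that, modulo motives with zero cohomology, every thick tensor ideal is defined over $\FF_p$ or over a field of algebraic numbers.
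\end{abstract}
\maketitle

\section{Introduction}

Fix a field $\FF$, and write $\DMg(\FF)$ for Voevodsky's category of geometric motives over $\FF$. Coefficients are rational unless indicated. A non-zero rigid tensor triangulated category is \emph{simple} if each non-zero object generates it as a thick tensor ideal. Gallauer~\cite[Theorem~1]{Gal21} proved that $\DMg(\FF)$ is simple provided that, possibly after extending coefficients, there is a tensor equivalence
\begin{equation}\label{eq:hyp}
  \DMg(\FF)\simeq\Db(\mathscr{A})
\end{equation}
with $\mathscr{A}$ Tannakian. From this he deduced a classification of integral \'etale motives. Hyslop~\cite{Hys26}, building on~\cite{BHR26}, has since constructed residue fields for all Schur-finite categories, a class which conjecturally contains $\DMg(\FF)$. Unconditional classifications are available for certain subcategories of Tate and Artin--Tate motives~\cite{Pet13,Gal19,SS26}.

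Our first result replaces~\eqref{eq:hyp} by a hypothesis which is necessary as well as sufficient, and which involves only the prime field. Fix a prime $\ell$ invertible in $\FF$. A motivic cohomology class $\alpha\in H^m(U,\QQ(q))$ on a smooth variety is \emph{homologically trivial} if it vanishes in geometric $\ell$-adic cohomology. It is \emph{smash-nilpotent} if $\alpha\times\cdots\times\alpha=0$ on $U^n$ for some $n$.

\begin{ThmI}\label{ThmA}
Let $k_0$ be the prime field of $\FF$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\DMg(\FF)$ is simple.
\item[(b)] $\DMg(k_0)$ is simple.
\item[(c)] On every open subscheme of an affine space over $k_0$, every homologically trivial motivic cohomology class is smash-nilpotent.
\item[(d)] For every connected, separated, noetherian $k_0$-scheme $S$ of finite dimension, the category $\DMr(S)$ of rigid motives over $S$ is simple.
\end{enumerate}
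If they hold, then over every extension of $k_0$, every numerically trivial cycle on a smooth projective variety is smash-nilpotent.
\end{ThmI}

Thus simplicity depends only on the characteristic, and~\eqref{eq:hyp} for a single field gives it for all fields of that characteristic. The last assertion is Voevodsky's nilpotence conjecture~\cite[Conjecture~4.2]{Voe95}. He derived it from the existence of a suitable abelian category of mixed motives, and O'Sullivan derived it from the standard and Bloch--Beilinson--Murre conjectures. We refer to~\cite{Kah24,Ayo17} for this circle of conjectures. The passage to~(c) rests on a geometric fact: up to shift and twist, \emph{every} geometric motive is a direct summand of the motive of an open subset of affine space (Proposition~\ref{retract}).

Our second result assumes no conjecture. Let $\cN=\cN_\ell(\FF)$ be the ideal of motives whose $\ell$-adic realization is zero. The Conservativity Conjecture predicts that $\cN=0$. We write $\langle-\rangle$ for the thick tensor ideal generated, and $\Spc$ for Balmer's spectrum~\cite{Bal05}.

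\begin{ThmI}\label{ThmB}
Let $k=\FF_p$ if $\FF$ has characteristic $p>0$, and let $k$ be the algebraic closure of $\QQ$ in $\FF$ otherwise. For every $M\in\DMg(\FF)$ there is $N\in\DMg(k)$ with $\langle M,\cN\rangle=\langle N_\FF,\cN\rangle$, and base change induces a homeomorphism
\[
  \Spc\big(\DMg(\FF)/\cN\big)\xrightarrow{\ \sim\ }\Spc\big(\DMg(k)/\cN\big).
\]
If the Conservativity Conjecture holds over the prime field, then $\Spc(\DMg(\FF))\simeq\Spc(\DMg(k))$.
\end{ThmI}

A transcendental extension creates many new motives and many new cycles, but by this theorem it creates no new ideals containing $\cN$. The proof shows that the ideal generated by a motive is constant in suitable families over a curve.

Finally, we determine for every field how the rational and the torsion primes of integral \'etale motives fit together. Let $p$ be the exponential characteristic of $\FF$. As in~\cite{Gal21}, the homogeneous primes of $K^{\mathrm M}_\bullet(\FF)[1/p]$ are denoted $\mathfrak t$ (the one over $0\in\Spec(\ZZ)$), $\mathfrak m_\ell$ (one for each prime $\ell\neq p$), and $\mathfrak p_\alpha$ (one for each ordering of $\FF$).

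\begin{ThmI}\label{ThmC}
The comparison map
\[
  \rho:\Spc(\DMe(\FF;\ZZ))\to\Spec^{\mathrm h}\big(K^{\mathrm M}_\bullet(\FF)[1/p]\big)
\]
has fiber $\Spc(\DMg(\FF))$ over $\mathfrak t$, and its other fibers are singletons. A prime of $\DMg(\FF)$ specializes to $\mathfrak m_\ell$ if and only if it contains $\cN_\ell$, and it specializes to no $\mathfrak p_\alpha$. The map $\rho$ is a homeomorphism if and only if the conditions of Theorem~\ref{ThmA} hold.
\end{ThmI}

We do not prove that $\DMg(\FF)$ is simple. By Theorem~\ref{ThmA}, doing so for even one field would prove Voevodsky's conjecture, and hence the equality of homological and numerical equivalence, throughout its characteristic.

\section{Simplicity and tensor nilpotence}

Let $\cT$ be the homotopy category of a small, idempotent complete, rigid, $\QQ$-linear stable symmetric monoidal $\infty$-category. A tensor triangulated functor $\nu$ on $\cT$ \emph{detects nilpotence} if $\nu(f)=0$ implies $f^{\otimes n}=0$ for some $n$. By rigidity it suffices to test morphisms out of $\unit$, or morphisms into $\unit$. We write $S_\lambda$ for the Schur functor of a partition $\lambda$.

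\begin{Prop}\label{criterion}
Let $\omega:\cT\to\Db(K)$ be a tensor triangulated functor, where $K$ is a field of characteristic zero. Then $\cT$ is simple if and only if $\omega$ detects nilpotence. In that case, every tensor triangulated functor $\nu:\cT\to\cT'$ with $\cT'\neq0$ detects nilpotence.
\end{Prop}

The `if' part is an argument of Balmer~\cite{Bal18}. The rest can also be extracted from~\cite{Hys26} and~\cite{Bal20}. We give a short direct proof, using a splitting algebra as in Deligne's~\cite{Del02}.

\begin{proof}
Suppose $\omega$ detects nilpotence, and let $M\neq0$. As $M$ is rigid, no tensor power of $M$ vanishes, so $\omega(M)\neq0$. Let $\xi:W\to\unit$ be the fiber of the coevaluation $\unit\to M\otimes M^\vee$. Then $\omega(\xi)=0$, so $\xi^{\otimes n}=0$ for some $n$. Thus $\unit$ is a summand of $\cone(\xi^{\otimes n})$, which lies in $\langle M\rangle$.

Conversely, suppose $\cT$ is simple. Then every tensor triangulated functor from $\cT$ to a non-zero category is conservative. Let $f:\unit\to M$ satisfy $\nu(f)=0$, set $C=\cone(f)$, and assume that $f$ is not tensor nilpotent. In $\mathrm{Ind}(\cT)$ form the commutative algebra
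\[
  A=\Sym(M)/(f-1)\simeq\colim\big(\unit\xrightarrow{f}M\xrightarrow{f}\Sym^2M\xrightarrow{f}\cdots\big).
\]
Each $f^{\otimes n}$ is non-zero and invariant under the symmetric group, so $\unit\to\Sym^nM$ is non-zero. Since $\unit$ is compact, $A\neq0$, and hence $A\otimes-$ is conservative on $\cT$. Multiplication $A\otimes M\to A$ is a retraction of $A\otimes f$. Therefore $A\otimes M\simeq A\oplus(A\otimes C)$ as $A$-modules.

Some Schur functor kills $\omega(M)$, and hence kills $M$. Choose $\lambda$ of minimal size with $S_\lambda M=0$. It is not empty, and we let $\mu$ be a partition obtained from it by removing one box. By the formula for Schur functors of a direct sum~\cite[Proposition~1.8]{Del02}, $A\otimes S_\mu C$ is a summand of $A\otimes S_\lambda M=0$. So $S_\mu C=0$. But $\nu(M)$ is a summand of $\nu(C)$, because $\nu(f)=0$. Hence $\nu(S_\mu M)=0$ and $S_\mu M=0$, contradicting minimality.
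\end{proof}

\begin{Rem}[Conservativity and simplicity]
A conservative $\omega$ need not detect nilpotence. The derived category of filtered vector spaces is not simple~\cite[Remark~2.9]{Gal21}, although the associated graded is conservative on it. We do not know whether the two notions differ for motives.
\end{Rem}

\section{Simplicity in terms of algebraic cycles}

Schemes are separated, noetherian and of finite dimension. We write $\DM(S)$ for the $\infty$-category of rational motives over $S$, and $\DMr(S)$ for its rigid objects. Over a field, $\DMr(\FF)=\DMg(\FF)$ is the subcategory of compact objects.

\begin{Rem}[Standard facts]\label{facts}
We use the following, for which see~\cite[\S\S\,14--16]{CD19} and~\cite[\S\,7.2]{CD16}.
\begin{enumerate}
\item \emph{Continuity.} If $S=\lim S_i$ is a cofiltered limit with affine dominant transition maps, then $\DMr(S)=\colim\DMr(S_i)$.
\item \emph{Realization.} Let $\pi:S\to\Spec(\FF)$ be of finite type. Then $\pi_*$ preserves colimits and constructible objects. The realization $\Rl$, from constructible motives to $\Db_{\mathrm c}(S_{\bar\FF};\QQ_\ell)$, is a tensor functor commuting with pullbacks and with $\pi_*$. It sends rigid objects to complexes with lisse cohomology sheaves.
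\item \emph{Transfer.} If $e:\Spec(\FF')\to\Spec(\FF)$ is finite, then $e_*$ satisfies the projection formula, and $M$ is naturally a summand of $e_*e^*M$.
\end{enumerate}
For $S$ connected over a field, let $\omega:\DMr(S)\to\Db(\QQ_\ell)$ be the realization at a geometric point. By (1) and (2), neither the vanishing of $\omega(f)$ nor the graded dimension of $\omega(M)$ depends on that point.
\end{Rem}

We begin with the change of base. The argument is in the spirit of the usual deductions of nilpotence from a multiplicative filtration of finite length, cf.~\cite[11.5.3]{And04}.

\begin{Prop}\label{base}
Let $S$ be a connected scheme over a field $k_0$. Then $\omega$ detects nilpotence on $\DMr(S)$ if and only if it does so on $\DMg(k_0)$.
\end{Prop}

\begin{proof}
Write $S$ as a limit of connected $k_0$-schemes of finite type. A morphism over $k_0$ which vanishes over $S$ vanishes over one of these, hence at a closed point, and hence over $k_0$ by transfer. So $\DMg(k_0)\to\DMr(S)$ is faithful, which proves `only if'.

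For the converse we may assume, by continuity, that $\pi:S\to\Spec(k_0)$ is of finite type. Let $f:\unit\to M$ satisfy $\omega(f)=0$, and put $\mathcal{K}=\Rl(M)$. The section of $\mathcal{H}^0(\mathcal{K})$ defined by $f$ vanishes at every geometric point, so $\Rl(f)$ factors through $\tau_{\le-1}\mathcal{K}$. Then $\Rl(f^{\otimes n})$ factors through a complex in degrees $\le-n$. For $n>2\dim S$, such a complex has no hypercohomology in degree $0$ on $S_{\bar k_0}$. Thus $\Rl(f^{\otimes n})=0$.

Let $g:\unit\to\pi_*(M^{\otimes n})$ be adjoint to $f^{\otimes n}$. This is a morphism in $\DMg(k_0)$, and $\omega(g)=0$ since $\Rl$ commutes with $\pi_*$. By assumption $g$ is tensor nilpotent. As $f^{\otimes n}$ factors through $\pi^*g$, so is $f$.
\end{proof}

Next we realize all motives by varieties. The tool is the deformation to the normal cone, whose use as a smooth model for suspensions is due to Asok, Dubouloz and {\O}stv{\ae}r~\cite{ADO23}. For a closed immersion $A\subset B$ of smooth affine $\FF$-schemes with ideal $I$, put
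\[
  D(B,A)=\Spec\big(\mathcal{O}(B)[t,It^{-1}]\big).
\]
This scheme is smooth and affine. It is functorial for maps $B\to B'$ sending $A$ into $A'$.

\begin{Lem}\label{deformation}
There is an equivalence, functorial in the pair $(B,A)$,
\[
  \Mot(D(B,A))\simeq\Mot(B)\oplus\cone\big(\Mot(A)\to\Mot(B)\big)(1)[1].
\]
\end{Lem}

\begin{proof}
In $D=D(B,A)$, the locus $t\neq0$ is $B\times\Gm$, and the locus $t=0$ is the normal bundle $N$ of $A$. The subscheme $A\times\Aff^1\subset D$ meets $N$ transversally in the zero section. By purity, the map
\[
  \Mot(A\times\Aff^1)/\Mot(A\times\Gm)\to\Mot(D)/\Mot(B\times\Gm)
\]
is identified with $\Mot(A)(1)[2]\to\Mot(N)(1)[2]$, which is invertible. So $\Mot(D)$ is functorially the pushout of
\[
  \Mot(A)\leftarrow\Mot(A)\otimes\Mot(\Gm)\to\Mot(B)\otimes\Mot(\Gm).
\]
Now substitute $\Mot(\Gm)=\unit\oplus\unit(1)[1]$.
\end{proof}

\begin{Prop}\label{retract}
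Every $N\in\DMg(\FF)$ is a direct summand of $\Mot(U)(a)[b]$ for some $a,b\in\ZZ$ and some open subscheme $U$ of an affine space over $\FF$.
\end{Prop}

\begin{proof}
Say that an object \emph{dominates} $N$ if $N$ is a summand of a shift of a twist of it.

\emph{Step 1: $N$ is dominated by $\colim_{i\in I}\Mot(X_i)$, for a diagram of smooth affine schemes indexed by a finite poset $I$.} Rational motives may be defined without transfers~\cite[\S\,16.2]{CD19}. That is, $\DM(\FF)$ arises from presheaves of spectra on smooth affine schemes by a Bousfield localization, followed by inversion of the Tate object. So $N$ is a filtered colimit of twists of images of presheaves of spectra. A presheaf of spectra is a filtered colimit of desuspensions of objects $\Sigma^\infty P$, with $P$ a pointed presheaf of spaces, and $\Sigma^\infty P$ is a summand of $\Sigma^\infty_+P$. Finally, $P$ is a colimit of representables, and the index category can be taken to be a poset~\cite[4.2.3.14--15]{Lur09}. Thus $P$ is the filtered colimit of the colimits over finite subposets. The claim follows by applying compactness of $N$ three times.

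\emph{Step 2: $N$ is dominated by the total cofiber of a cube of smooth affine schemes.} Let $I'$ be $I$ with an isolated element $*$ adjoined, and put $X_*=\Spec(\FF)$. For $\sigma\subset I'$ set
\[
  Y_\sigma=\begin{cases}
    \Spec(\FF)&\text{if $\sigma$ is empty,}\\
    X_{\min\sigma}&\text{if $\sigma$ is a non-empty chain,}\\
    \emptyset&\text{otherwise.}
  \end{cases}
\]
This is a cube, with maps $Y_\tau\to Y_\sigma$ for $\tau\supset\sigma$. Its restriction to non-empty subsets is left Kan extended from the chains. The map $\sigma\mapsto\min\sigma$ from chains to $I'$ is cofinal, because the chains in $I'_{\geq i}$ form the barycentric subdivision of a cone. So the total cofiber of $\Mot(Y_\bullet)$ is
\[
  \cone\Big(\colim_{I}\Mot(X_i)\oplus\unit\to\unit\Big)\simeq\colim_I\Mot(X_i)[1].
\]

\emph{Step 3: $N$ is dominated by the motive of one smooth affine scheme.} Suppose $N$ is dominated by the total cofiber of an $n$-cube, with $n\geq1$. View the cube as a map $A_\bullet\to B_\bullet$ of $(n-1)$-cubes. Choose closed immersions $A_j\subset\Aff^{n_j}$, and let $V_j=\prod_{j\to j'}\Aff^{n_{j'}}$, the product over all arrows out of $j$, including the identity. With the projections as transition maps, $V_\bullet$ is a cube, and we have compatible closed immersions $A_j\to V_j$. Replacing $B_j$ by $B_j\times V_j$ does not change the motives, and it makes every $A_j\to B_j$ a closed immersion. By Lemma~\ref{deformation}, the total cofiber of the $(n-1)$-cube $D(B_\bullet,A_\bullet)$ dominates that of the original cube. We conclude by induction.

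\emph{Step 4.} Let $X$ be smooth affine with $\Mot(X)$ dominating $N$. Multiplying its components by affine spaces, we may embed $X$ in some $\Aff^n$ as a closed subscheme of pure codimension $c\geq1$. Let $U$ be the complement. It has a zero-cycle of degree one with rational coefficients, so $\Mot(U)\to\Mot(\Aff^n)=\unit$ has a section. The Gysin triangle then gives $\Mot(U)\simeq\unit\oplus\Mot(X)(c)[2c-1]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
By Propositions~\ref{criterion} and~\ref{base}, each of (a), (b) and (d) is equivalent to the statement that $\omega$ detects nilpotence on $\DMg(k_0)$. Condition~(c) is the case of this statement for morphisms $\Mot(U)\to\unit(q)[m]$. Conversely, assume (c), and let $f:N\to\unit$ satisfy $\omega(f)=0$. Write $N$ as a summand of $\Mot(U)(a)[b]$ as in Proposition~\ref{retract}. The composite of $f$ with the projection onto $N$ is a homologically trivial class on $U$, and so it is tensor nilpotent. As $f$ factors through it, $f$ is tensor nilpotent too.

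For the last assertion we may work over an algebraically closed field $K\supset k_0$. By (d), $\DMg(K)$ is simple. Bondarko's weight complex functor is symmetric monoidal~\cite{Aok20}. So the composite
\[
  \nu:\DMg(K)\to\mathrm{K}^{\mathrm b}(\mathrm{Chow}(K))\to\mathrm{K}^{\mathrm b}(\mathrm{Num}(K))
\]
is a non-zero tensor triangulated functor. It kills numerically trivial cycles, and it detects nilpotence by Proposition~\ref{criterion}.
\end{proof}

\begin{Rem}[Regulators]
Condition (c) holds if the regulator
\[
  H^m(U,\QQ(q))\to H^m_{\mathrm{cont}}(U,\QQ_\ell(q))
\]
to continuous \'etale cohomology is injective for all $m,q$ and all open subschemes $U$ of affine spaces over $k_0$. Indeed, a homologically trivial class maps to the first step of the Hochschild--Serre filtration. This filtration is multiplicative, and its length is bounded independently of $U$.
\end{Rem}

\section{Rigidity of thick tensor ideals}

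We turn to Theorem~\ref{ThmB}. Call $V\in\DMr(S)$ \emph{concentrated} if $\omega(V)$ lies in degree $0$. Concentrated objects are closed under tensor products and duals. The next statement is a form of the basic lemma of Beilinson and Nori~\cite{Nor02}.

\begin{Lem}\label{generation}
Over any field $\FF$, the concentrated objects generate $\DMg(\FF)$ as a thick subcategory.
\end{Lem}

\begin{proof}
Pushforward along a finite field extension preserves concentrated objects. By continuity and transfer we may therefore assume $\FF$ algebraically closed. By de Jong's theorem, the twists of the $\Mot(X)$ with $X$ smooth, projective and connected are generators. We use induction on $d=\dim X$, the case $d=0$ being clear.

Let $Y,Z$ be smooth hyperplane sections meeting transversally. The group $H^i(X\smallsetminus Y,Z\smallsetminus Y;\QQ_\ell)$ vanishes for $i>d$ by Artin's theorem. It is dual to $H^{2d-i}(X\smallsetminus Z,Y\smallsetminus Z;\QQ_\ell)$, so it also vanishes for $i<d$. Hence the motive of the pair $(X\smallsetminus Y,Z\smallsetminus Y)$ is a shift of a concentrated object. By the Gysin triangles, $\Mot(X)$ is built from it and from twists of $\Mot(Y)$, $\Mot(Z)$ and $\Mot(Y\cap Z)$.
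\end{proof}

We need the following existence theorem for residue fields.

\begin{Thm}[Hyslop~\cite{Hys26}, see also~\cite{BHR26}]\label{hyslop}
Let $\cT$ be as in Section~2, and assume that each object is killed by some Schur functor. Then every prime of $\cT$ is the kernel of a symmetric monoidal exact functor of $\infty$-categories $\cT\to\Perf(L)$, where $L$ is a rational $\mathbb{E}_\infty$-ring with $\pi_*L=\kappa[u^{\pm1}]$, for a field $\kappa$ and $|u|=2$.
\end{Thm}

The next proposition is the main step. Its starting point is Kimura's opposition between even and odd objects~\cite{Kim05}, which also underlies the nilpotence of algebraically trivial cycles~\cite{Voe95}. That alone would handle concentrated objects. The point is to pass from these to arbitrary complexes built from them, in the absence of a t-structure.

\begin{Prop}\label{curve}
Let $\pi:C\to\Spec(K)$ be a smooth connected affine curve over an algebraically closed field, and let $s,t\in C(K)$. Let $M\in\DMr(C)$ belong to the thick subcategory generated by the concentrated objects. Then $\langle M_s,\cN\rangle=\langle M_t,\cN\rangle$ in $\DMg(K)$.
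\end{Prop}

\begin{proof}
In a rigid category every thick tensor ideal is an intersection of primes~\cite[\S\,4]{Bal05}. By symmetry it therefore suffices to take a prime $\cP\supset\cN$ containing $M_s$, and to prove that $M_t\in\cP$.

\emph{Step 1: extension of coefficients.} The functor $\omega$ is conservative on $\DMg(K)/\cN$, so Theorem~\ref{hyslop} applies to the idempotent completion of this quotient. We obtain $\Gamma:\DMg(K)\to\Perf(L)$ with kernel $\cP$. Extend $\Gamma$ to a colimit preserving functor $\DM(K)\to\Mod(L)$, and let $E$ be the image of $L$ under its right adjoint. Then $E$ is a commutative algebra, and $\Mod(L)$ is the category of $E$-modules in $\DM(K)$~\cite[Proposition~5.29]{MNN17}.

Let $\cC$ be the category of $\pi^*E$-modules in $\DM(C)$. In $\cC$ we have $X[2]\simeq X$. Each $x\in\{s,t\}$ gives a tensor functor $\cC\to\Mod(L)$, written $X\mapsto X_x$. Put
\[
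  R_x(X)=\fib\big(\mathrm{map}_{\cC}(\unit,X)\to X_x\big).
\]
For $V\in\DMr(C)$ write $V_E=V\otimes\pi^*E$. Since $E$ is a colimit of rigid objects and $\pi_*$ preserves colimits, $\pi_*(V_E)=\pi_*V\otimes E$. Consequently
\begin{equation}\label{eq:fibers}
  (V_E)_x=\Gamma(V_x),\qquad R_x(V_E)=\Gamma\big(\fib(\pi_*V\to V_x)\big).
\end{equation}

\emph{Step 2: parity.} Let $\cV\subset\cC$ be the closure under extensions and summands of the objects $V_E$ with $V$ concentrated. It consists of rigid objects and is closed under tensor products and duals. We claim that
\begin{equation}\label{eq:parity}
  \pi_{\mathrm{odd}}(X_x)=0\quad\text{and}\quad\pi_{\mathrm{even}}R_x(X)=0
  \qquad\text{for }X\in\cV,\ x\in\{s,t\}.
\end{equation}
Both conditions pass to extensions and summands, so let $X=V_E$. A high exterior power of $V_x$ lies in $\cN$, and so it is killed by $\Gamma$. A perfect $L$-module is a sum of copies of $L$ and $L[1]$, and no exterior power of $L[1]$ vanishes. This proves the first condition.

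The motive $\fib(\pi_*V\to V_x)$ realizes to the relative cohomology $H^*(C,x;\Rl V)$. As $C$ is a connected affine curve and $\Rl V$ is a lisse sheaf, this lies in degree $1$. So a high symmetric power of that motive lies in $\cN$. No symmetric power of $L$ vanishes, and the second condition follows from~\eqref{eq:fibers}.

Write $h(X)=\pi_0(X_t)$. By~\eqref{eq:parity}, $h$ restricts to a tensor functor from $\cV$ to finite dimensional $\kappa$-vector spaces. Applying~\eqref{eq:parity} to $X^\vee\otimes Y$ also gives:
\begin{equation}\label{eq:faithful}
  \text{a morphism $X\to Y$ in $\cV$ which vanishes at $s$, or at $t$, is zero.}
\end{equation}

\emph{Step 3: for $\varphi:X\to Y$ in $\cV$ there is $\psi:Y\to Z$ in $\cV$ with $\psi\varphi=0$ and $\ker h(\psi)=\operatorname{im}h(\varphi)$.} Let $r$ be the rank of $h(\varphi)$, and put $Z=\Lambda^{r+1}Y\otimes(\Lambda^rX)^\vee$. Let $\psi$ be adjoint to
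\[
  Y\otimes\Lambda^rX\xrightarrow{1\otimes\Lambda^r\varphi}Y\otimes\Lambda^rY\xrightarrow{\ \wedge\ }\Lambda^{r+1}Y.
\]
By linear algebra, $\ker h(\psi)=\operatorname{im}h(\varphi)$. In particular $\psi\varphi$ vanishes at $t$, so $\psi\varphi=0$ by~\eqref{eq:faithful}.

\emph{Step 4: each $X$ in the thick subcategory generated by $\cV$ admits a map $\iota:X\to Y$ with $Y\in\cV$ and $h(\iota)$ injective.} This property passes to summands. By periodicity and induction, we may thus assume that $X=\cone(W[j]\to X')$, where $W\in\cV$, $j\in\{-1,0\}$, and $\iota':X'\to Y'$ has already been found.

If $j=-1$, let $Y$ be the cone of the composite $W[-1]\to X'\to Y'$. It is an extension of $W$ by $Y'$, so it lies in $\cV$. The induced $\iota:X\to Y$ maps the exact sequence $0\to h(X')\to h(X)\to h(W)$ to the exact sequence $0\to h(Y')\to h(Y)\to h(W)$. It is injective on the outer terms, hence on the middle one.

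If $j=0$, then $h(X)$ is the cokernel of $h(W)\to h(X')$. Apply Step~3 to the composite $\varphi:W\to X'\to Y'$, obtaining $\psi:Y'\to Y$. As $\psi\varphi=0$, the map $\psi\iota'$ extends to $\iota:X\to Y$. Then $h(\iota)$ is the composite of the injections
\[
  \operatorname{coker}\big(h(W)\to h(X')\big)\hookrightarrow\operatorname{coker}h(\varphi)\hookrightarrow h(Y).
\]

\emph{Step 5.} Apply Step~4 to $X=(M\otimes M^\vee)_E$, and let $\eta:\unit\to X$ be the coevaluation. Since $M_s\in\cP$, we have $X_s=0$. So $\iota\eta:\unit\to Y$ vanishes at $s$, and it is zero by~\eqref{eq:faithful}. As $h(\iota)$ is injective, $\eta_t=0$. But $\eta_t$ is the coevaluation of $\Gamma(M_t)$. Hence $\Gamma(M_t)=0$, that is, $M_t\in\cP$.
\end{proof}

\begin{Lem}\label{descent}
Let $K/\FF$ be any field extension and $M,N\in\DMg(\FF)$. If $M_K\in\langle N_K,\cN(K)\rangle$, then $M\in\langle N,\cN(\FF)\rangle$.
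\end{Lem}

\begin{proof}
By continuity, $M_S\in\langle N_S,Q\rangle$ for some integral $\FF$-scheme $S$ of finite type and some $Q\in\DMr(S)$ with $\omega(Q)=0$. Restricting to a closed point, we may assume that $e:\Spec(K)\to\Spec(\FF)$ is finite. The functor $e_*$ sends $\cN(K)$ into $\cN(\FF)$, and it sends $N_K\otimes X$ to $N\otimes e_*X$. So $e_*M_K\in\langle N,\cN(\FF)\rangle$, and $M$ is a summand of $e_*M_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
Let $M\in\DMg(\FF)$. Since $k$ is perfect, $\FF$ is a filtered union of smooth $k$-algebras. By Lemma~\ref{generation} and continuity, $M$ comes from an object $\tilde M\in\DMr(S)$, where $S$ is a smooth integral affine $k$-scheme and $\tilde M$ lies in the thick subcategory generated by concentrated objects. Choose a closed point $s_0\in S$, and let $N\in\DMg(k)$ be the pushforward of $\tilde M_{s_0}$.

Put $K=\bar\FF$. Then $M_K=\tilde M_t$ for the tautological point $t\in S(K)$, while $N_K=\bigoplus_s\tilde M_s$, with $s$ running over the $K$-points above $s_0$. Two $K$-points of a connected smooth affine variety lie in the image of a connected smooth affine curve. So Proposition~\ref{curve} gives $\langle\tilde M_s,\cN\rangle=\langle M_K,\cN\rangle$ whenever $s$ lies in the same component of $S_K$ as $t$.

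In characteristic zero this applies to every $s$, since $k$ is algebraically closed in $\FF$ and so $S$ is geometrically connected. In characteristic $p$ it applies to at least one $s$, and the $\tilde M_s$ are all isomorphic. Indeed, the points $s$ differ by powers of the Frobenius $\phi$ of the finite field $k(s_0)$. The relative Frobenius $X\to\phi^*X$ is a universal homeomorphism, natural in $X$ and compatible with products, so it induces an isomorphism $\mathrm{id}\simeq\phi^*$ on $\DM(k(s_0))$. In both cases $\langle N_K,\cN\rangle=\langle M_K,\cN\rangle$, and Lemma~\ref{descent} yields $\langle N_\FF,\cN\rangle=\langle M,\cN\rangle$.

It follows that $\mathscr{J}\mapsto\langle\mathscr{J}_\FF,\cN(\FF)\rangle$ maps the thick tensor ideals containing $\cN(k)$ onto those containing $\cN(\FF)$. By Lemma~\ref{descent} for $\FF/k$, taking preimages is a left inverse. So the two lattices are isomorphic, and the map on spectra is a homeomorphism.

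For the last assertion we recall why $\cN(k_0)=0$ implies that $\cN$ vanishes over every extension of the prime field $k_0$. An object of $\cN$ comes from some $Q\in\DMr(S)$ with $\Rl(Q)=0$, where $\pi:S\to\Spec(k_0)$ is of finite type. Then $\pi_*(Q\otimes Q^\vee)\in\cN(k_0)=0$. So $\operatorname{End}(Q)=0$, and $Q=0$.
\end{proof}

\section{The spectrum of \'etale motives}

As in~\cite[\S\,4]{Gal21}, $\DMe(\FF;\ZZ)$ denotes the category of rigid \'etale motives with integral coefficients. We use three facts which are established there without any conjecture (see the proof of Theorem~4.3, and Remark~4.6).
\begin{enumerate}
\item The idempotent completion of $\DMe(\FF;\ZZ)\otimes\QQ$ is $\DMg(\FF)$. This identifies $\rho^{-1}(\mathfrak t)$ with $\Spc(\DMg(\FF))$, a prime $\cP$ corresponding to $\tilde\cP=\{M\mid M\otimes\QQ\in\cP\}$.
\item All other fibers of $\rho$ are singletons. We use the same names for their points.
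\item The prime $\mathfrak m_\ell$ consists of the $M$ with $M/\ell=0$. The prime $\mathfrak p_\alpha$ consists of the $M$ for which $M/2$ becomes a perfect complex of $\ZZ/2[C_2]$-modules over the real closure of $\FF$ at $\alpha$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{ThmC}]
The fibers are given by (1) and (2). Recall that a prime specializes to exactly those primes which it contains. The motive of $\Spec(\FF(\sqrt{-1}))$ lies in every $\mathfrak p_\alpha$, and rationally it has $\unit$ as a summand. So $\mathfrak p_\alpha\not\subset\tilde\cP$.

If $M/\ell=0$, then the $\ell$-adic realization of $M$ vanishes. Hence $\cN_\ell\subset\cP$ implies $\mathfrak m_\ell\subset\tilde\cP$.

Conversely, assume $\mathfrak m_\ell\subset\tilde\cP$ and let $N\in\cN_\ell$. By (1), $N\oplus N[1]\simeq M\otimes\QQ$ for some $M\in\DMe(\FF;\ZZ)$. Over a separable closure, the $\ell$-adic completion of $M$ is a perfect complex of $\ZZ_\ell$-modules with torsion cohomology. It is therefore killed by some $\ell^a$. By Suslin--Voevodsky rigidity~\cite[Theorem~6.3.11]{CD16}, the composite
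\[
  M\xrightarrow{\ \ell^a\ }M\to M/\ell^{a+1}
\]
is a class in the Galois cohomology of a bounded complex of finite modules. It vanishes over the separable closure, hence over a finite separable extension $e:\Spec(\FF')\to\Spec(\FF)$. So $\ell^a=\ell^{a+1}g$ for some endomorphism $g$ of $e^*M$. The map $1-\ell g$ is invertible modulo $\ell$ and is zero rationally. Thus $e_*\cone(1-\ell g)$ lies in $\mathfrak m_\ell$, and its rationalization has $N$ as a summand. It follows that $N\in\cP$.

Finally, if $\rho$ is a homeomorphism, then $\Spc(\DMg(\FF))$ is a point by (1). For a rigid category this means that it is simple. The converse is~\cite[Theorem~4.3]{Gal21}.
\end{proof}

\begin{Rem}[Dependence on the field]
By Theorems~\ref{ThmB} and~\ref{ThmC}, the rational primes specializing to $\mathfrak m_\ell$ form the space $\Spc(\DMg(k)/\cN_\ell)$, whatever the transcendence degree of $\FF$. In positive characteristic this space is the same for all fields.
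\end{Rem}

\begin{thebibliography}{MNN17}

\bibitem[AD{\O}23]{ADO23} A.~Asok, A.~Dubouloz and P.~A.~{\O}stv{\ae}r. Geometric models for algebraic suspensions. \emph{Int. Math. Res. Not.}, 2023.

\bibitem[And04]{And04} Y.~Andr\'e. \emph{Une introduction aux motifs}. Panoramas et Synth\`eses 17, SMF, 2004.

\bibitem[Aok20]{Aok20} K.~Aoki. The weight complex functor is symmetric monoidal. \emph{Adv. Math.} 368, 2020.

\bibitem[Ayo17]{Ayo17} J.~Ayoub. Motives and algebraic cycles: a selection of conjectures and open questions. In \emph{Hodge theory and $L^2$-analysis}, International Press, 2017.

\bibitem[Bal05]{Bal05} P.~Balmer. The spectrum of prime ideals in tensor triangulated categories. \emph{J. Reine Angew. Math.} 588:149--168, 2005.

\bibitem[Bal18]{Bal18} P.~Balmer. On the surjectivity of the map of spectra associated to a tensor-triangulated functor. \emph{Bull. Lond. Math. Soc.} 50:487--495, 2018.

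\bibitem[Bal20]{Bal20} P.~Balmer. Nilpotence theorems via homological residue fields. \emph{Tunis. J. Math.} 2:359--378, 2020.

\bibitem[BHR26]{BHR26} T.~Barthel, L.~Hyslop and M.~Ramzi. Geometric points in tensor triangular geometry. arXiv:2603.25664.

\bibitem[CD16]{CD16} D.-C.~Cisinski and F.~D\'eglise. \'Etale motives. \emph{Compos. Math.} 152:556--666, 2016.

\bibitem[CD19]{CD19} D.-C.~Cisinski and F.~D\'eglise. \emph{Triangulated categories of mixed motives}. Springer, 2019.

\bibitem[Del02]{Del02} P.~Deligne. Cat\'egories tensorielles. \emph{Mosc. Math. J.} 2:227--248, 2002.

\bibitem[Gal19]{Gal19} M.~Gallauer. tt-geometry of Tate motives over algebraically closed fields. \emph{Compos. Math.} 155:1888--1923, 2019.

\bibitem[Gal21]{Gal21} M.~Gallauer. A note on Tannakian categories and mixed motives. \emph{Bull. Lond. Math. Soc.} 53, 2021. arXiv:1912.12483.

\bibitem[Hys26]{Hys26} L.~Hyslop. A nilpotence theorem for rational rigid 2-rings of moderate growth. arXiv:2605.24637.

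\bibitem[Kah24]{Kah24} B.~Kahn. Some remarks on the smash-nilpotence conjecture. arXiv:2311.14362.

\bibitem[Kim05]{Kim05} S.-I.~Kimura. Chow groups are finite dimensional, in some sense. \emph{Math. Ann.} 331:173--201, 2005.

\bibitem[Lur09]{Lur09} J.~Lurie. \emph{Higher topos theory}. Princeton University Press, 2009.

\bibitem[MNN17]{MNN17} A.~Mathew, N.~Naumann and J.~Noel. Nilpotence and descent in equivariant stable homotopy theory. \emph{Adv. Math.} 305:994--1084, 2017.

\bibitem[Nor02]{Nor02} M.~Nori. Constructible sheaves. In \emph{Algebra, arithmetic and geometry (Mumbai, 2000)}, Tata Inst. Fund. Res., 2002.

\bibitem[Pet13]{Pet13} T.~J.~Peter. Prime ideals of mixed Artin--Tate motives. \emph{J. K-Theory} 11:331--349, 2013.

\bibitem[SS26]{SS26} J.~P.~Schemeil and F.~Sparks. Tate and Artin--Tate motivic tensor-triangular geometry. arXiv:2610.40806.

\bibitem[Voe95]{Voe95} V.~Voevodsky. A nilpotence theorem for cycles algebraically equivalent to zero. \emph{Int. Math. Res. Not.} 1995(4):187--198.

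\end{thebibliography}
\end{document}
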